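\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prb}[thm]{Problem}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}

\title{Semigroups with prescribed congruence lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every algebraic lattice with compact top element is isomorphic to the congruence lattice of a semigroup. In particular, this holds for every finite lattice. The result extends Lampe's representation theorem from groupoids to semigroups. The construction respects the commutator relations that a congruence lattice can force. The same relations show that for some finite lattices, no representing semigroup has an idempotent.
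\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We ask how far the associative law restricts the shape of a congruence lattice. By a theorem of G.\ Gr\"atzer and E.\,T.\ Schmidt \cite{GS}, every algebraic lattice is the congruence lattice of some algebra. This fails once the similarity type is fixed \cite{FLT}. Nevertheless, W.\,A.\ Lampe \cite{La82} proved that one binary operation suffices for every algebraic lattice whose top element is compact.

Much less is known when this operation must be associative. W.\ Taylor \cite{Ta} found a countable algebraic lattice that is not the congruence lattice of any semigroup. The general positive results concern distributive lattices. Groups represent all finite distributive lattices \cite{Si}, and even all distributive algebraic lattices with at most $\aleph_1$ compact elements \cite{RTW}. Semigroups represent all distributive algebraic lattices whose compact elements form a sublattice containing the top element \cite{PR}. This leaves the following problem.
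\begin{quote}
Is every algebraic lattice with compact top element the congruence lattice of a semigroup? Is this true at least for every finite lattice?
\end{quote}
We refer to \cite{La06} for a survey of such representation problems. To our knowledge, both questions have remained open. We answer both affirmatively.

We use the following notion of E.\ Aichinger \cite{Ai}.
\begin{de}
A lattice $\LL$ \emph{forces} a property in a class of algebras if the property holds for all members of the class whose congruence lattice is isomorphic to $\LL$.
\end{de}
In \cite{Ai}, the lattice is used to bound centralizers from below. In congruence modular varieties, these bounds can force an algebra to be abelian, nilpotent or solvable. Some of the forced centrality survives in arbitrary algebras (Lemma~\ref{lem:central}), and any representation has to accommodate it. We do so by making every proper congruence central. The main work is to find a form of this requirement that persists when solutions of equations $uav=c$ are adjoined to a semigroup.

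\begin{thm}\label{thm:main}
Let $\LL$ be an algebraic lattice with more than one element whose top element is compact, and let $K$ be the set of its compact elements. Then there is a semigroup $S$ with $\Con(S)\cong\LL$ that has the following properties.
\begin{enumerate}
\item\label{it:m1} $S$ is cancellative, it has no idempotent and no proper ideal, and $|S|=\max(|K|,\aleph_0)$.
\item\label{it:m2} Every finitely generated congruence of $S$ is principal.
\item\label{it:m3} $[1_S,\theta]=0_S$ for every congruence $\theta\ne 1_S$, and $[1_S,1_S]=1_S$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:fin}
Every finite lattice is isomorphic to the congruence lattice of a countable semigroup.
\end{cor}

By item~\eqref{it:m3}, none of the lattices in Theorem~\ref{thm:main} forces solvability in the class of semigroups. By Taylor's example, the compactness assumption cannot be omitted. The next theorem shows that the absence of idempotents can be forced by the lattice. We write $\MM_n$ for the lattice of height two with $n$ atoms.

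\begin{thm}\label{thm:idem}
For an integer $n\ge 4$, the following are equivalent:
\begin{enumerate}
\item\label{it:i1} $\MM_n$ is the congruence lattice of a semigroup that has an idempotent.
\item\label{it:i2} $\MM_n$ is the congruence lattice of a monoid.
\item\label{it:i3} $\MM_n$ is the congruence lattice of a finite semigroup.
\item\label{it:i4} $n-1$ is a prime.
\end{enumerate}
\end{thm}

Thus $\MM_5$ is the congruence lattice of a semigroup, but not of a monoid or of a finite semigroup.

Several ingredients of the construction are classical. Lattice-valued distances, extended step by step, go back to B.\ J\'onsson \cite{Jo} and were applied to congruence lattices by P.\ Pudl\'ak \cite{Pu}. The special role of the compact top element comes from \cite{La82}. Adjoining solutions of $uav=c$ is a standard way of embedding semigroups into simple ones \cite{Sh}. The new ingredients are the \emph{alignment} condition of Section~\ref{sec:al} and the proof, in Section~\ref{sec:ext}, that it is preserved. The theorems above are proved in Section~\ref{sec:proofs}.

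\section{Preliminaries on congruences and commutators}

The least and the largest congruence of an algebra $A$ are denoted by $0_A$ and $1_A$, and $\Cg(a,b)$ is the congruence generated by $(a,b)$. Let $\varphi,\theta,\delta\in\Con(A)$. We say that $\varphi$ \emph{centralizes $\theta$ modulo $\delta$} if
\[
 t(a,\mathbf y)\mathrel{\delta}t(a,\mathbf y')\quad\Longrightarrow\quad
 t(b,\mathbf y)\mathrel{\delta}t(b,\mathbf y')
\]
for all terms $t$, all $(a,b)\in\varphi$, and all tuples $\mathbf y,\mathbf y'$ that are componentwise $\theta$-related. The \emph{commutator} $[\varphi,\theta]$ is the least such $\delta$. Outside congruence modular varieties, it need not be symmetric. We call $\theta$ \emph{central} if $[1_A,\theta]=0_A$.

The following observation goes back to Lampe (cf.\ \cite{FLT}). It resembles the lower bound on centralizers in \cite[Lemma~3.5]{Ai}.

\begin{lem}\label{lem:central}
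Let $\theta\in\Con(A)$. If $1_A$ is the join of those congruences $\varphi$ that satisfy $\varphi\cap\theta=0_A$, then $\theta$ is central.
\end{lem}
\emph{Proof:} Assume $t(a,\mathbf y)=t(a,\mathbf y')$, where $\mathbf y$ and $\mathbf y'$ are $\theta$-related. If $(a,b)\in\varphi$, then $t(b,\mathbf y)$ and $t(b,\mathbf y')$ are congruent modulo both $\varphi$ and $\theta$. Hence they are equal if $\varphi\cap\theta=0_A$. By assumption, every $b\in A$ is reached from $a$ in finitely many such steps. \qed

In particular, if $\Con(A)\cong\MM_n$ with $n\ge3$, then every proper congruence of $A$ is central. For a semigroup, this means that an equation $yaz=y'az'$ with $(y,y'),(z,z')\in\theta\ne 1_A$ remains true when $a$ is replaced by any other element. In the semigroups that we construct, such an equation holds only if $y=y'$ and $z=z'$.

\section{Aligned semigroups}\label{sec:al}

In Sections~\ref{sec:al}--\ref{sec:ext}, we fix an algebraic lattice $\LL$ with bounds $0\ne1$ in which $1$ is compact. The set $K$ of its compact elements contains $0$ and is closed under finite joins. For a semigroup $S$, let $S^\eps$ be the monoid obtained by adjoining a new identity element $\eps$.

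\begin{de}
A \emph{distance} on a semigroup $S$ is a function $d:S\times S\to K$ such that for all $x,x',y,y',z\in S$:
\begin{enumerate}
\item[(D1)] $d(x,y)=d(y,x)$, and $d(x,y)=0$ if and only if $x=y$;
\item[(D2)] $d(x,z)\le d(x,y)\vee d(y,z)$;
\item[(D3)] $d(xy,x'y')\le d(x,x')\vee d(y,y')$.
\end{enumerate}
We set $d(\eps,\eps):=0$ and $d(\eps,x):=d(x,\eps):=1$ for $x\in S$. For $\alpha\in\LL$, we write $x\equiv_\alpha y$ if $d(x,y)\le\alpha$.
\end{de}

For $\alpha<1$, the relation $\equiv_\alpha$ is a congruence of $S^\eps$ that has $\{\eps\}$ as a class.

\begin{de}
The pair $(S,d)$ is \emph{left aligned} if for all $\alpha,\beta<1$ and all $k,k',x,x'\in S^\eps$,
\begin{equation}\label{eq:al}
 k\equiv_\beta k'\ \text{ and }\ kx\equiv_\alpha k'x'
 \quad\Longrightarrow\quad
 k\equiv_\alpha k'\ \text{ and }\ x\equiv_\alpha x'.
\end{equation}
It is \emph{right aligned} if the opposite semigroup is left aligned, and \emph{aligned} if both conditions hold.
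\end{de}

\begin{lem}\label{lem:basic}
Let $(S,d)$ be left aligned.
\begin{enumerate}
\item\label{it:b1} For every $\alpha<1$, the monoid $S^\eps/{\equiv_\alpha}$ is left cancellative.
\item\label{it:b2} If $x,x',y,y'\in S$ and $d(x,x')<1$, then $d(xy,x'y')=d(x,x')\vee d(y,y')$.
\end{enumerate}
\end{lem}
\emph{Proof:} For~\eqref{it:b1}, use \eqref{eq:al} with $k=k'$ and $\beta=0$. In~\eqref{it:b2}, the inequality $\le$ is (D3). The inequality $\ge$ is trivial if $\alpha:=d(xy,x'y')$ equals $1$. Otherwise it follows from \eqref{eq:al} with $\beta:=d(x,x')$. \qed

The next lemma will be used to compare the initial parts of two words modulo two congruences at once.

\begin{lem}\label{lem:heads}
Let $(S,d)$ be left aligned, let $\alpha,\beta<1$, and let $s,s',p,p',q,q'\in S^\eps$ satisfy
\[
 sp\equiv_\beta s'p',\qquad sq\equiv_\alpha s'q',\qquad
 \eps\in\{p,q\},\qquad \eps\in\{p',q'\}.
\]
Then $s\equiv_{\alpha\wedge\beta}s'$.
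\end{lem}
\emph{Proof:} Interchanging $(\beta,p,p')$ with $(\alpha,q,q')$ if necessary, we assume $p=\eps$. Suppose $p'\ne\eps$. Then $q'=\eps$, and so $s\equiv_\beta s'p'$ and $s\cdot(qp')\equiv_\alpha(s'p')\cdot\eps$. Now \eqref{eq:al} yields $qp'\equiv_\alpha\eps$, which is impossible because $qp'\in S$. Hence $p'=\eps$ and $s\equiv_\beta s'$. Applying \eqref{eq:al} to $sq\equiv_\alpha s'q'$, we obtain $s\equiv_\alpha s'$. \qed

\begin{lem}\label{lem:free}
Let $S_0$ be the free semigroup on letters $g_\kappa$ $(\kappa\in K)$. Then there is a distance $d$ on $S_0$ such that $(S_0,d)$ is aligned and $d(g_0,g_\kappa)=\kappa$ for all $\kappa\in K$.
\end{lem}
\emph{Proof:} Set $d(g_\kappa,g_\kappa):=0$, and $d(g_\kappa,g_\lambda):=\kappa\vee\lambda$ for $\kappa\ne\lambda$. This function satisfies (D1) and (D2) on letters. We define the distance of two words of equal length as the join of the distances of corresponding letters. Words of different lengths have distance $1$.

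Now (D1) is clear. Each of (D2) and (D3) is trivial if its right-hand side is $1$, and can be checked letter by letter otherwise. The premises of \eqref{eq:al} imply that $k,k'$ have equal length and that $x,x'$ have equal length, so the conclusion follows letter by letter. Right alignment is proved in the same way. \qed

\begin{pro}\label{pro:iso}
Let $(S,d)$ be left aligned. Assume that $d$ maps onto $K$, and that for all $a,b,c,e\in S$,
\begin{equation}\label{eq:hom}
 d(c,e)\le d(a,b)\quad\Longrightarrow\quad (c,e)\in\Cg(a,b).
\end{equation}
Then $\alpha\mapsto\theta_\alpha:=\{(x,y)\in S^2\mid d(x,y)\le\alpha\}$ is an isomorphism from $\LL$ onto $\Con(S)$.
\end{pro}
\emph{Proof:} Every $\theta_\alpha$ is a congruence. Since $\LL$ is algebraic and $d$ is onto $K$, we have $\theta_\alpha\subseteq\theta_\beta$ if and only if $\alpha\le\beta$.

For surjectivity, let $\theta\in\Con(S)$ and $D:=\{d(x,y)\mid(x,y)\in\theta\}$. The set $D$ is closed under binary joins: this is trivial if one joinand is $1$, and it follows from Lemma~\ref{lem:basic}\eqref{it:b2} otherwise. For $\alpha:=\bigvee D$, we clearly have $\theta\subseteq\theta_\alpha$. Conversely, let $d(c,e)\le\alpha$. Since $d(c,e)$ is compact, there is $(a,b)\in\theta$ with $d(c,e)\le d(a,b)$. Then $(c,e)\in\theta$ by \eqref{eq:hom}. \qed

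It therefore remains to achieve \eqref{eq:hom} without losing alignment.

\section{Tools from rewriting}\label{sec:rw}

In this section and the next, we fix an aligned pair $(S,d)$ and elements $a,b,c,e\in S$ with $d(c,e)\le d(a,b)$. Let $\Sigma:=\{u_1,u_2,u_3,v_1,v_2,v_3\}$ be a set of new \emph{letters}, and let $W$ be the free product of the monoids $S^\eps$ and $\Sigma^*$. Its elements, called \emph{words}, have a unique form
\[
 w=s_0\sigma_1s_1\cdots\sigma_ns_n\qquad(s_j\in S^\eps,\ \sigma_j\in\Sigma).
\]
The $s_j$ are the \emph{segments} of $w$, the segment $s_0$ is its \emph{head}, and $|w|:=n$. We say that $w$ \emph{begins with a letter} if $s_0=\eps$ and $n\ge1$.

For $\alpha<1$, let $\approx_\alpha$ be the congruence of $W$ generated by $\equiv_\alpha$ and the relations
\begin{equation}\label{eq:rel}
 c=u_1av_1,\quad u_1bv_1=u_2bv_2,\quad u_2av_2=u_3av_3,\quad u_3bv_3=e.
\end{equation}
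If $\gamma\le\alpha$, then $\approx_\gamma$ is contained in $\approx_\alpha$.

\subsection{Normal forms}
We put
\[
 E_1:=\{a\},\quad E_2:=\{a,b\},\quad E_3:=\{b\},\qquad c_1:=c_2:=c,\quad c_3:=e.
\]
An \emph{$\alpha$-step} changes a factor $u_isv_i$ with $s\in S$ by one of the following rules.
\begin{enumerate}
\item[(R1)] If $s\equiv_\alpha t$ for all $t\in E_i$, replace the factor by $c_i$.
\item[(R2)] If $a\not\equiv_\alpha b$, and either $i=2$ and $s\equiv_\alpha b$, or $i=3$ and $s\equiv_\alpha a$, replace the factor by $u_{i-1}sv_{i-1}$.
\end{enumerate}
At most one rule applies to a given factor. A word that admits no $\alpha$-step is \emph{irreducible}. When discussing $\alpha$-steps, we identify words that have the same letters and whose corresponding segments are congruent modulo $\equiv_\alpha$.

\begin{lem}\label{lem:nf}
Let $\alpha<1$. Every word $w$ reduces to a unique irreducible word $N_\alpha(w)$, and $w\approx_\alpha w'$ if and only if $N_\alpha(w)=N_\alpha(w')$. In particular, $\approx_\alpha$ restricts to $\equiv_\alpha$ on $S^\eps$, and $\{\eps\}$ is a class of $\approx_\alpha$.
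\end{lem}
\emph{Proof:} Both rules are consequences of $\equiv_\alpha$ and \eqref{eq:rel}. Conversely, if $a\not\equiv_\alpha b$, then each relation in \eqref{eq:rel} is an instance of a rule. If $a\equiv_\alpha b$, then $c\equiv_\alpha e$ because $d(c,e)\le d(a,b)$, and both sides of each relation reduce to $c$. Hence the $\alpha$-steps generate $\approx_\alpha$.

Each step decreases the sum of the indices of all letters, so reduction terminates. Two different factors of the form $u_isv_i$ have no letter in common, and a step at one of them does not change the other. Thus steps at different factors commute. By Newman's lemma \cite{Ne}, a terminating and locally confluent reduction has exactly one irreducible element in each class of the equivalence that it generates.

Finally, the elements of $S^\eps$ are irreducible, and no step produces the word $\eps$. \qed

If $N$ is irreducible and $s\in S^\eps$, then $sN$ is irreducible. Hence
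\begin{equation}\label{eq:head}
 N_\alpha(sw)=s\,N_\alpha(w)\qquad\text{for all } s\in S^\eps,\ w\in W.
\end{equation}

\subsection{The first letter of a word}
We read each $u_i$ as an opening bracket and each $v_i$ as a closing bracket, regardless of the index. A word is \emph{balanced} if its brackets are correctly nested. A \emph{block} is a word $u_iwv_i$ with $w$ balanced. The last letter of a block matches its first letter, and therefore \emph{a word has at most one block as a prefix}.

The block $u_iwv_i$ \emph{vanishes modulo $\alpha$} if $w\approx_\alpha t$ for all $t\in E_i$. In this case $u_iwv_i\approx_\alpha c_i$.

\begin{lem}\label{lem:first}
Let $\alpha<1$.
\begin{enumerate}
\item\label{it:f1} The monoid $W/{\approx_\alpha}$ is left cancellative.
\item\label{it:f2} If $y$ begins with a letter and the head of $N_\alpha(y)$ is not $\eps$, then $y$ begins with a block that vanishes modulo $\alpha$.
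\item\label{it:f3} Assume that $y$ and $y'$ begin with different letters, that $y\approx_\alpha y'$, and that the head of $N_\alpha(y)$ is $\eps$. Then $y$ and $y'$ begin with blocks $u_iwv_i$ and $u_jw'v_j$, respectively. Moreover, either $\{i,j\}=\{1,2\}$ and $w\approx_\alpha w'\approx_\alpha b$, or $\{i,j\}=\{2,3\}$ and $w\approx_\alpha w'\approx_\alpha a$.
\end{enumerate}
\end{lem}
\emph{Proof:} We first observe:
\begin{quote}
$(*)$ If $N_\alpha(z)=sv_iN'$ with $s\in S^\eps$, then $z=wv_i\tilde z$ for a balanced word $w$ with $w\approx_\alpha s$ and some word $\tilde z$.
\end{quote}
Indeed, a step deletes or renames a matching pair of brackets, and it preserves the matching of the remaining brackets. The displayed letter $v_i$ has no matching opening bracket, so it is a letter of $z$ that takes part in no step. Every step therefore acts on one side of it, and the part $w$ of $z$ to its left reduces to $s$. Since all letters of $w$ are deleted in matching pairs, $w$ is balanced.

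Now let $y=\sigma z$ with $\sigma\in\Sigma$, and let $N:=N_\alpha(z)$. A step in $\sigma N$ must involve the first letter, and the result of such a step is irreducible. For (R1), this follows from \eqref{eq:head}. For (R2), the assumption $a\not\equiv_\alpha b$ ensures that no rule applies to the renamed factor. Hence exactly one of the following cases occurs.
\begin{enumerate}
\item[(A)] $N_\alpha(y)=\sigma N$.
\item[(B)] $\sigma=u_i$, $N=sv_iN'$, rule (R1) applies, and $N_\alpha(y)=c_iN'$.
\item[(C)] $\sigma=u_i$, $N=sv_iN'$, rule (R2) applies, and $N_\alpha(y)=u_{i-1}sv_{i-1}N'$.
\end{enumerate}

\eqref{it:f1} Elements of $S$ are left cancellable by \eqref{eq:head} and Lemma~\ref{lem:basic}\eqref{it:b1}. For a letter $\sigma$, we show that $\sigma$ and $N_\alpha(y)$ determine $N$. They determine the case, because $N_\alpha(y)$ begins with $\sigma$ in case (A), has a head in $S$ in case (B), and begins with a letter other than $\sigma$ in case (C). In cases (A) and (C), we can read off $N$. In case (B), the class of $s$ is determined by $i$, and $N'$ is obtained by cancelling $c_i$.

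\eqref{it:f2} We are in case (B), and the claim follows from $(*)$.

\eqref{it:f3} Neither word is in case (B). Since their first letters differ, they are neither both in case (A) nor both in case (C). By symmetry, we assume that $y=u_iz$ is in case (C) and that $y'$ is in case (A). Then $y'=u_{i-1}z'$, $N_\alpha(z)=sv_iN'$, and $N_\alpha(z')=sv_{i-1}N'$. Here $s\equiv_\alpha b$ if $i=2$, and $s\equiv_\alpha a$ if $i=3$. It remains to apply $(*)$ to $z$ and $z'$. \qed

\section{Extensions of aligned semigroups}\label{sec:ext}

To obtain a distance from the congruences $\approx_\alpha$, we need the map $\alpha\mapsto{\approx_\alpha}$ to preserve meets. We prove this together with alignment, in a single induction.

\begin{pro}\label{pro:key}
Let $\alpha,\beta<1$, and let $k,k',x,x'\in W$ satisfy $k\approx_\beta k'$ and $kx\approx_\alpha k'x'$. Then $k\approx_{\alpha\wedge\beta}k'$ and $x\approx_\alpha x'$.
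\end{pro}
\emph{Proof:} Let $\gamma:=\alpha\wedge\beta$. By Lemma~\ref{lem:first}\eqref{it:f1}, it suffices to prove $k\approx_\gamma k'$. We use induction on $|k|+|k'|$. The induction hypothesis with $x=x'=\eps$ gives the following for all $w\in W$ with $|w|<|k|+|k'|$ and all $t\in S$:
\begin{equation}\label{eq:ih}
 w\approx_\alpha t\ \text{ and }\ w\approx_\beta t\quad\Longrightarrow\quad w\approx_\gamma t.
\end{equation}

Write $k=sk_1$ and $k'=s'k_1'$, where $s$ and $s'$ are the heads of $k$ and $k'$. Let $p,p',q,q'\in S^\eps$ be the heads of
\[
 N_\beta(k_1),\quad N_\beta(k_1'),\quad N_\alpha(k_1x),\quad N_\alpha(k_1'x'),
\]
respectively. By \eqref{eq:head}, we have $sp\equiv_\beta s'p'$ and $sq\equiv_\alpha s'q'$.

Suppose first that $p\ne\eps$ and $q\ne\eps$. Then $k_1\neq\eps$, so $k_1$ begins with a letter. By Lemma~\ref{lem:first}\eqref{it:f2}, $k_1$ begins with a block $u_iwv_i$ that vanishes modulo $\beta$, and $k_1x$ begins with a block that vanishes modulo $\alpha$. Both blocks are prefixes of $k_1x$, so they coincide. Applying \eqref{eq:ih} to each $t\in E_i$, we see that this block vanishes modulo $\gamma$. Replacing it by $c_i$, we obtain a word $\tilde k\approx_\gamma k$ with $|\tilde k|<|k|$. The induction hypothesis applies to $\tilde k,k',x,x'$ and yields $\tilde k\approx_\gamma k'$, as required. The case that $p'\ne\eps$ and $q'\ne\eps$ is symmetric.

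We may thus assume $\eps\in\{p,q\}$ and $\eps\in\{p',q'\}$. Lemma~\ref{lem:heads} yields $s\equiv_\gamma s'$. By cancellation,
\begin{equation}\label{eq:k1}
 k_1\approx_\beta k_1'\qquad\text{and}\qquad k_1x\approx_\alpha k_1'x',
\end{equation}
and it remains to prove $k_1\approx_\gamma k_1'$. If one of $k_1,k_1'$ is $\eps$, then so is the other, by Lemma~\ref{lem:nf}. If both begin with the same letter, we cancel this letter in \eqref{eq:k1} and apply the induction hypothesis.

Assume finally that $k_1$ and $k_1'$ begin with different letters. To each of the two congruences in \eqref{eq:k1}, we apply Lemma~\ref{lem:first}. We use item~\eqref{it:f3} if the common normal form has head $\eps$, and otherwise we apply item~\eqref{it:f2} to both sides. In either case, the first congruence shows that $k_1$ and $k_1'$ begin with blocks, say
\[
 k_1=u_iwv_i\,k_2,\qquad k_1'=u_jw'v_j\,k_2'.
\]
These are also the blocks with which $k_1x$ and $k_1'x'$ begin. Since $\eps\in\{p,q\}$, item~\eqref{it:f3} applies at least once. Hence $\{i,j\}$ is $\{1,2\}$ or $\{2,3\}$. Set $t:=b$ in the first case and $t:=a$ in the second.

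We claim that $w\approx_\rho t\approx_\rho w'$ for each $\rho\in\{\alpha,\beta\}$. If item~\eqref{it:f3} applies to $\rho$, this is its conclusion. Otherwise both blocks vanish modulo $\rho$, so each of $w,w'$ is congruent to $a$ or to $b$. One of the indices $i,j$ is $2$, and therefore $a\equiv_\rho b$. This proves the claim.

Now \eqref{eq:ih} gives $w\approx_\gamma t\approx_\gamma w'$. Using \eqref{eq:rel}, we obtain
\[
 u_iwv_i\approx_\gamma u_itv_i\approx_\gamma u_jtv_j\approx_\gamma u_jw'v_j.
\]
Cancelling these blocks in \eqref{eq:k1} gives $k_2\approx_\beta k_2'$ and $k_2x\approx_\alpha k_2'x'$. By the induction hypothesis, $k_2\approx_\gamma k_2'$, and hence $k_1\approx_\gamma k_1'$. \qed

\begin{lem}\label{lem:least}
Let $w,w'\in W$. If the set $\Phi(w,w'):=\{\alpha<1\mid w\approx_\alpha w'\}$ is not empty, then it has a least element, and this element is compact.
\end{lem}
\emph{Proof:} Let $F$ consist of $a,b,c,e$ and the segments of $w$ and $w'$. Let $E$ be the finite set of all products of at most $|w|+|w'|+1$ elements of $F$. Whatever $\alpha$ is, every word obtained from $w$ or $w'$ by $\alpha$-steps has all its segments in $E$.

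For $\alpha\in\Phi(w,w')$, we define
\[
 \alpha^*:=\bigvee\{d(s,t)\mid s,t\in E,\ s\equiv_\alpha t\}.
\]
Then $\alpha^*$ is compact, $\alpha^*\le\alpha$, and the relations $\equiv_\alpha$ and $\equiv_{\alpha^*}$ agree on $E$. Hence the $\alpha$-steps that reduce $w$ and $w'$ to their common normal form are also $\alpha^*$-steps, and the two resulting words have corresponding segments congruent modulo $\equiv_{\alpha^*}$. Thus $\alpha^*\in\Phi(w,w')$.

Only finitely many elements of $\LL$ are of the form $\alpha^*$. By Proposition~\ref{pro:key} with $x=x'=\eps$, their meet $\mu$ lies in $\Phi(w,w')$. It is the least element of this set, and so $\mu=\mu^*$ is compact. \qed

\begin{thm}\label{thm:ext}
Let $(S,d)$ be aligned, and let $a,b,c,e\in S$ satisfy $d(c,e)\le d(a,b)$. Then there is an aligned pair $(S',d')$ such that $S$ is a subsemigroup of $S'$, $d'$ extends $d$, $|S'|\le\max(|S|,\aleph_0)$, and $(c,e)\in\Cg(a,b)$ holds in $S'$.
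\end{thm}
\emph{Proof:} Let $S':=(W\setminus\{\eps\})/{\approx_0}$. By Lemma~\ref{lem:nf}, $S$ embeds into $S'$, and $(S')^\eps=W/{\approx_0}$. The bound on $|S'|$ is clear. Let $d'(w,w')$ be the least element of $\Phi(w,w')$ if this set is not empty, and let $d'(w,w'):=1$ otherwise. This value depends only on the $\approx_0$-classes of $w$ and $w'$. It lies in $K$ by Lemma~\ref{lem:least} and because $1$ is compact. For all $\alpha<1$, we have
\begin{equation}\label{eq:dist}
 d'(w,w')\le\alpha\quad\Longleftrightarrow\quad w\approx_\alpha w'.
\end{equation}

Condition (D1) is immediate. For (D2) and (D3), let $\alpha$ be the right-hand side. If $\alpha=1$, there is nothing to prove. Otherwise we use \eqref{eq:dist} and the fact that $\approx_\alpha$ is a congruence. By Lemma~\ref{lem:nf}, $d'$ extends $d$.

Proposition~\ref{pro:key} and \eqref{eq:dist} show that $(S',d')$ is left aligned. Reversing all words and interchanging $u_i$ with $v_i$ turns our construction into the same construction for the opposite semigroup of $S$. Hence $(S',d')$ is also right aligned.

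Finally, let $\theta:=\Cg(a,b)$ in $S'$. Then \eqref{eq:rel} gives
\[
 c=u_1av_1\mathrel{\theta}u_1bv_1=u_2bv_2\mathrel{\theta}u_2av_2=u_3av_3\mathrel{\theta}u_3bv_3=e,
\]
and so $(c,e)\in\theta$. \qed

\section{Semigroups with an idempotent}

We now use forced centrality to exclude representations. For an ideal $I$ of a semigroup, the \emph{Rees congruence} of $I$ has $I$ as one class, and all its other classes are singletons. The lattice of all equivalence relations on a set $X$ is denoted by $\Eq(X)$. It has height two only if $|X|=3$, and then it is $\MM_3$.

\begin{lem}\label{lem:monoid}
Let $n\ge3$, and let $M$ be a monoid with $\Con(M)\cong\MM_n$. Then $M\cong\mathbb Z_p\times\mathbb Z_p$ for a prime $p$, and $n=p+1$.
\end{lem}
\emph{Proof:} Let $f$ be the identity element of $M$, and let $\theta$ be an atom of $\Con(M)$. By Lemma~\ref{lem:central}, $\theta$ is central. Replacing the left factor $x$ by $f$, we obtain
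\begin{equation}\label{eq:canc}
 xy=xy'\ \text{ and }\ (y,y')\in\theta\quad\Longrightarrow\quad y=y'.
\end{equation}

Suppose that $x$ commutes with all elements of $M$ and that $(x,x')\in\theta$. From $xfx'=x'fx$ and centrality, we get $xyx'=x'yx$ for all $y\in M$. Thus $x(yx')=x(x'y)$. Since $yx'\mathrel{\theta}yx=xy\mathrel{\theta}x'y$, \eqref{eq:canc} yields $yx'=x'y$. Hence the set of elements that commute with everything is a union of $\theta$-classes for every atom $\theta$. It contains $f$, and the atoms join to $1_M$. So $M$ is commutative.

For $x\in M$, the congruence $\{(y,y')\mid xy=xy'\}$ contains no atom, by \eqref{eq:canc}. Hence $M$ is cancellative. If $x$ were not invertible, the ideals $x^mM$ would form a strictly descending chain and would yield infinitely many Rees congruences.

Therefore $M$ is an abelian group with subgroup lattice $\MM_n$. It has composition length two and is not cyclic, so $M\cong\mathbb Z_p\times\mathbb Z_p$. This group has $p+1$ minimal subgroups. \qed

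\begin{pro}\label{pro:idem}
Let $n\ge4$, and let $S$ be a semigroup with $\Con(S)\cong\MM_n$. If $S$ has an idempotent, then $n-1$ is a prime.
\end{pro}
\emph{Proof:} Let $f\in S$ be idempotent, and let $M$ be the monoid $fSf$. As in \cite{PP}, restriction to $M$ is a surjective lattice homomorphism from $\Con(S)$ to $\Con(M)$. It clearly preserves meets. It preserves joins because the map $x\mapsto fxf$ preserves all congruences and sends $S$ into $M$, fixing $M$ pointwise. It is surjective because $\psi\in\Con(M)$ is the restriction of the congruence
\[
 \{(x,y)\in S\times S\mid (fpxqf,fpyqf)\in\psi\text{ for all }p,q\in S^\eps\}.
\]
The lattice $\MM_n$ is simple. Hence either $\Con(M)\cong\MM_n$, and Lemma~\ref{lem:monoid} completes the proof, or $M=\{f\}$. We show that the second case is impossible.

Assume $M=\{f\}$, and let $(y,y')$ lie in an atom of $\Con(S)$. Starting from $fyf=fy'f$ and using centrality twice, we get $xyz=xy'z$ for all $x,z\in S$. Since the atoms join to $1_S$, this equation holds for all $y,y'\in S$. Let $SS$ be the ideal of all products.

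If $SS=S$, then each $w\in S$ is a product $xyz$, and so $ww=w$ and $ww'w=w$ for all $w'\in S$. Thus $S$ is a rectangular band $X\times Y$, and $\Con(S)\cong\Eq(X)\times\Eq(Y)$. This lattice is not isomorphic to $\MM_n$.

If $SS\ne S$, let $\theta\ne1_S$ be the Rees congruence of $SS$. Every equivalence relation on $S/\theta$ is a congruence. As $\MM_n$ is not of the form $\Eq(X)$, $\theta$ is an atom, and then $|S/\theta|=2$. Write $S=SS\cup\{g\}$. Every atom $\varphi\ne\theta$ satisfies $\varphi\cap\theta=0_S$. Hence its only nontrivial class is $\{g,r_\varphi\}$ for some $r_\varphi\in SS$, and we have $xg=xr_\varphi$ and $gx=r_\varphi x$ for all $x\in S$.

This gives $n-1\ge3$ different elements $r_\varphi$ of $SS$, all of which act in the same way by multiplication. Identifying just two of them defines a congruence strictly between $0_S$ and $\theta$, a contradiction. \qed

\section{Proofs for the theorems from Section~\ref{sec:intro}}\label{sec:proofs}

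\emph{Proof of Theorem~\ref{thm:main}:} Let $\nu:=\max(|K|,\aleph_0)$. We construct a chain $S_0\subseteq S_1\subseteq\cdots$ of aligned semigroups of cardinality $\nu$, with distances extending one another. We start with $S_0$ from Lemma~\ref{lem:free}.

Given $S_m$, we well-order the at most $\nu$ quadruples $(a,b,c,e)$ from $S_m$ with $d(c,e)\le d(a,b)$. We apply Theorem~\ref{thm:ext} to them one after the other, take unions at limit stages, and let $S_{m+1}$ be the union of the resulting chain. Each instance of (D1)--(D3) or of alignment involves only finitely many elements, so these conditions pass to unions of chains.

The semigroup $S:=\bigcup_mS_m$ is aligned, has cardinality $\nu$, and satisfies \eqref{eq:hom}. Its distance maps onto $K$. By Proposition~\ref{pro:iso}, $\alpha\mapsto\theta_\alpha$ is an isomorphism from $\LL$ onto $\Con(S)$.

\eqref{it:m1} Lemma~\ref{lem:basic}\eqref{it:b1} and its right-hand version, with $\alpha=0$, show that $S$ is cancellative. For $x\in S$ and $\alpha<1$, the congruence $xx\equiv_\alpha x$ would imply $x\equiv_\alpha\eps$. Hence $d(xx,x)=1$. It follows that $S$ has no idempotent, and that the Rees congruence of every nonempty ideal is $1_S$. So $S$ has no proper ideal.

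\eqref{it:m2} The finitely generated congruences are the $\theta_\kappa$ with $\kappa\in K$. By \eqref{eq:hom}, $\theta_\kappa=\Cg(g_0,g_\kappa)$.

\eqref{it:m3} Let $\alpha<1$, and assume $t(a,\mathbf y)=t(a,\mathbf y')$, where $\mathbf y$ and $\mathbf y'$ are $\theta_\alpha$-related. Repeated use of Lemma~\ref{lem:basic}\eqref{it:b2} shows that $d(y_i,y_i')=0$ for every $i$ whose variable occurs in $t$. Hence $t(b,\mathbf y)=t(b,\mathbf y')$ for all $b\in S$, and so $[1_S,\theta_\alpha]=0_S$.

Now let $[1_S,1_S]=\theta_\alpha$. We have $g_0\cdot g_0\cdot(g_0g_0)=(g_0g_0)\cdot g_0\cdot g_0$. Replacing the middle factor on both sides by $g_1$ yields $g_0g_1g_0g_0\equiv_\alpha g_0g_0g_1g_0$. These two words have distance $d(g_0,g_1)=1$, and therefore $\alpha=1$. \qed

\emph{Proof of Corollary~\ref{cor:fin}:} The one-element lattice is represented by the one-element semigroup. Every other finite lattice satisfies the assumptions of Theorem~\ref{thm:main}. \qed

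\emph{Proof of Theorem~\ref{thm:idem}:} If $p:=n-1$ is a prime, then the group $\mathbb Z_p\times\mathbb Z_p$ witnesses \eqref{it:i2} and \eqref{it:i3}. Monoids and finite semigroups have idempotents, so each of \eqref{it:i2} and \eqref{it:i3} implies \eqref{it:i1}. The implication \eqref{it:i1}$\Rightarrow$\eqref{it:i4} is Proposition~\ref{pro:idem}. \qed

\section{Open problems}

Two questions are left open by our method. In an aligned semigroup, $x$ and $xx$ always have distance $1$, so the construction needs a compact top element.

\begin{prb}
Which algebraic lattices with noncompact top element are congruence lattices of semigroups?
\end{prb}

Our construction also adds new generators at every step. The congruence lattice of a finitely generated semigroup has a compact top element and countably many compact elements, and one may ask about the converse.

\begin{prb}
Is every finite lattice the congruence lattice of a finitely generated semigroup?
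\end{prb}

\end{document}
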